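# Identification and inference of individual-specific causal graphs with feedback and invalid instrumental variables

Claude

*Autonomous unpublished manuscript*

## Abstract

Methods that select valid instrumental variables by a plurality vote assume that the population shares one causal graph, one set of effects and one set of valid instruments. We remove all three assumptions. In our linear model, each individual has their own graph, possibly cyclic, their own coefficients and their own valid instruments. All of these may depend arbitrarily on unmeasured confounders, and every candidate instrument may be invalid in part of the population. The joint distribution of the coefficients is not identified in such models. We prove nevertheless that, if a plurality rule holds within each individual and a separation condition is met, a single cross-section identifies the population frequency of every causal graph and the distribution of each total effect given the graph. In particular, it identifies the prevalence of feedback and the average causal effect. More generally, it identifies the distribution of the rank pattern of the individual reduced form. For two traits we find the exact moment condition needed on the plurality margin. We construct uniformly valid confidence intervals whose length decreases polynomially in the sample size, and show that the root-$n$ rate is in general unattainable.

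## 1 Introduction

### 1.1 Motivation

Suppose a Mendelian randomization (MR) study finds that body mass affects blood glucose and that blood glucose affects body mass. There are two very different explanations. The traits may form a feedback loop within each person. Alternatively, the first may cause the second in some people and the second may cause the first in others. A model with constant coefficients cannot express this distinction.

Heterogeneity also undermines the usual defence against invalid instrumental variables (IVs). Plurality methods look for IVs with equal Wald ratios. When effects vary, valid IVs have different ratios, so disagreement no longer signals invalidity. Validity may itself vary, because a pleiotropic pathway can be active only in some people. There may then be no valid IV at the population level.

We ask what can be learned when the graph, the effects and the valid IVs all vary in unobserved ways, and each person is observed once.

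### 1.2 Prior works

For constant effects and a known direction, identification with invalid IVs follows from the majority rule (Han, 2008; Kang et al., 2016) or the plurality rule (Guo et al., 2018). Li, Duan and Li (2024), our starting point, allow feedback and an unknown direction by combining a plurality rule with covariance heterogeneity. Other bi-directional methods use valid IVs for both traits (Xie et al., 2024) or independent non-Gaussian genetic effects (Mo and Zhao, 2026). Extensions cover several treatments (Mei et al., 2026) and acyclic networks (Chen et al., 2024; Zou et al., 2026). In these works the graph and the effects are common to all individuals.

Less is known when effects vary. Deaner (2026) shows that a plurality vote can then converge to a value outside the range of individual effects. He also shows that the median estimator recovers a positively weighted average effect if a majority of IVs are valid and monotone, although it need not select a valid IV. Apfel et al. (2022) apply a plurality rule within groups of IV values having equal treatment probabilities. Hartford et al. (2021) allow effects to vary with observed covariates, and Wang et al. (2026) allow validity to vary over the observed locations of an image. None of these lets validity vary over latent subpopulations.

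The closest results concern random coefficient models with known exclusion restrictions. Masten (2018) identifies the marginal distribution of each effect in a two-equation simultaneous system. He and Hoderlein et al. (2017) also prove that the joint distribution of the coefficients is not identified. Marginal distributions do not determine the prevalence of feedback, and their identification requires knowing which IVs are valid.

In causal discovery, mixtures of finitely many acyclic graphs have been studied through conditional independence and interventions (Saeed et al., 2020; Varıcı et al., 2024). Graphs have also been allowed to vary along an observed covariate (Zhou et al., 2022) or a low-dimensional latent trajectory; see Ni (2026, Section 8.4).

### 1.3 Our contributions

First, we show that the plurality rule need only hold *within each individual*. The distribution of the causal effect is then identified without weights, monotonicity or any IV that is valid for everyone (Theorem 1). When the direction is unknown, we identify the frequencies of all four relations between two traits, including feedback (Theorem 2).

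Second, we prove a general principle behind these results. The distribution of the rank pattern of the individual reduced-form matrix is identified, although the distribution of the matrix is not (Theorem 3). This yields the distribution of causal graphs on any number of traits (Theorem 4). We know of no earlier result identifying such a distribution under unrestricted latent heterogeneity, confounding and unknown IV validity.

Third, we show which conditions are needed. The plurality margin must have all negative moments, in the sense that no finite number suffices. Without separation of the effects from zero, a population with no feedback can exactly imitate one in which half the individuals have feedback (Proposition 2).

Fourth, we prove that identification is Hölder stable and obtain uniformly valid confidence intervals of polynomially small length. A lower bound shows that the exponent must deteriorate as the separation shrinks (Theorems 5–7).

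### 1.4 Organization

Section 2 gives the model, Section 3 the identification results and Section 4 the method of inference. Section 5 discusses limitations. All remaining proofs are in the supplementary material that follows it.

We write $M_k$ for the $k$th column of a matrix $M$ and $e_k$ for a coordinate vector. For a multi-index $a$, $w^a$ is the corresponding monomial and $|a|$ is its degree. Given $0<\delta<1$, a number $x$ is *$\delta$-separated* if $x=0$ or $\delta\le|x|\le1/\delta$.

## 2 Model set-up

For each of $n$ independent individuals we observe traits $V_i\in\mathbb R^d$ and candidate IVs $Z_i\in\mathbb R^p$, with
$$V_i=B_iV_i+\Pi_iZ_i+R_i. \tag{1}$$
The matrix $B_i$ has zero diagonal, and its nonzero entries are the edges of individual $i$'s causal graph. The matrix $\Pi_i$ holds the direct effects of the IVs, including any linear effects through confounders. The vector $R_i$ contains confounding and noise. The triples $(B_i,\Pi_i,R_i)$ are unobserved draws from an unknown distribution, and dependence within a triple is unrestricted.

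Dropping the index $i$, the reduced form is
$$V=\Gamma Z+\varepsilon,\qquad A=(I-B)^{-1},\quad\Gamma=A\Pi,\quad\varepsilon=AR.$$

**Assumption 1.** $Z$ is independent of $(B,\Pi,R)$, the matrix $I-B$ is invertible, $\Gamma$ is bounded, and the support of $Z$ has nonempty interior.

The support can be arbitrarily small, and $R$ needs no moments. Binary variants are treated in Corollary 1. A quantity is *identified* if it takes the same value in any two populations that satisfy the stated conditions and have the same law of $(V,Z)$. Conditions on individuals are understood almost surely. The constant $\delta$ need not be known for identification, since two populations can always be given a common $\delta$.

**Lemma 1.** *Under Assumption 1, the law of $\Gamma z$ is identified for every $z\in\mathbb R^p$.*

*Proof.* The function $\phi(t,z)=E\exp\{\mathrm i\,t^\top(\Gamma z+\varepsilon)\}$ is entire in $z$. It is identified on the support of $Z$, and hence everywhere. As $s\to\infty$, $\phi(t/s,sz)\to E\exp(\mathrm i\,t^\top\Gamma z)$. ∎

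This is a standard random coefficient argument (Beran and Millar, 1994; Masten, 2018). It gives the law of any one row or any one column of $\Gamma$, but only rank-one projections $t^\top\Gamma z$ of the whole matrix. The difficulty is that validity and feedback involve several rows and columns at once.

For two traits we write $V=(X,Y)^\top$ and
$$X=\beta_{Y\to X}Y+\pi_X^\top Z+R_X,\qquad Y=\beta_{X\to Y}X+\pi_Y^\top Z+R_Y.$$
The rows $\gamma_X,\gamma_Y$ of $\Gamma$ satisfy $\gamma_Y=\pi_Y+\beta_{X\to Y}\gamma_X$. Following Li, Duan and Li (2024), the valid IVs for $X\to Y$ are $\mathcal V_{X\to Y}=\{k:\pi_{X,k}\ne0,\ \pi_{Y,k}=0\}$, and $\mathcal V_{Y\to X}$ is defined symmetrically. The direction $\mathcal H$ equals $0$, $1$, $-1$ or $2$ when there is no effect, only $X\to Y$, only $Y\to X$, or feedback. Here all these objects are random.

**Example 1.** Let $p=3$, $\beta_{X\to Y}=\beta_{Y\to X}=0$, $\pi_X=(1,1,1)^\top$ and $\pi_Y=3e_J$, with $J$ uniform on $\{1,2,3\}$. Each IV is invalid for a third of the population. All three population Wald ratios equal one, so the median and plurality estimators converge to one. Theorem 1 below shows that the data identify the true effect, zero.

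## 3 Identification of causal effects and directions

### 3.1 Causal effect identification in a given direction

For $S\subseteq\{1,\dots,p\}$, let $s(S)=\max_{k,l\in S}|\det(\Gamma_k,\Gamma_l)|$. For relevant IVs this vanishes exactly when the individual's Wald ratios agree on $S$. Let $\mathcal S_X=\{k:\gamma_{X,k}\ne0\}$. With the convention $\min\emptyset=1$, define the *plurality margin*
$$\kappa_1=\min\{s(S):S\subseteq\mathcal S_X,\ |S|\ge|\mathcal V_{X\to Y}|,\ S\not\subseteq\mathcal V_{X\to Y}\}.$$
An individual with a valid IV satisfies the plurality rule of Guo et al. (2018) if and only if $\kappa_1>0$.

**Assumption 2.** The entries of $\gamma_X$ are $\delta$-separated and those of $\gamma_Y$ are at most $1/\delta$ in absolute value. The set $\mathcal V_{X\to Y}$ is nonempty, and $E\kappa_1^{-m}<\infty$ for every $m\geq 1$.

The margin condition holds, for example, if most of each individual's relevant IVs are valid and nonzero direct effects on $Y$ have size at least $\delta$. In that case $\kappa_1\ge\delta^2$. Reverse causation is allowed, and $\beta_{X\to Y}$ can be arbitrarily near zero.

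**Theorem 1.** *Under Assumptions 1 and 2, the joint law of $(\mathcal V_{X\to Y},\beta_{X\to Y})$ is identified.*

Thus we recover the average effect, its quantiles, the share of people with no effect, and the share for whom each IV is valid.

Direct effects are often modelled by a point mass at zero and a smooth density. The margin condition can then fail, but smoothness replaces it.

**Proposition 1.** *Let Assumption 1 hold, let the entries of $\gamma_X$ be $\delta$-separated, and let $|\mathcal V_{X\to Y}|\ge2$. Suppose that, given $(\mathcal V_{X\to Y},\beta_{X\to Y},\gamma_X)$, the vector $(\pi_{Y,k})_{k\in\mathcal S_X\setminus\mathcal V_{X\to Y}}$ has a smooth density whose derivatives of each order are bounded by a nonrandom constant. Then the joint law of $(\mathcal V_{X\to Y},\beta_{X\to Y})$ is identified.*

### 3.2 Causal direction identification

Let $\mathcal S$ index the nonzero columns of $\Gamma$. Define $\kappa_2$ as the minimum of $s(S)$ over sets $S\subseteq\mathcal S$ that lie in neither valid set and have size at least $\min(|\mathcal V_{X\to Y}|,|\mathcal V_{Y\to X}|)$. Thus $\kappa_2>0$ says that the two valid sets are the two largest groups of IVs with equal ratios. Either may be the larger.

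**Assumption 3.** The entries of $\Gamma$ are $\delta$-separated, both valid sets are nonempty, $|\beta_{X\to Y}\beta_{Y\to X}|\le1-\delta$, and $E\kappa_2^{-m}<\infty$ for every $m\geq1$.

The bound on the product says that each individual's equilibrium is stable. As in Lacerda et al. (2008) and Mo and Zhao (2026), stability determines which group belongs to which trait.

**Theorem 2.** *Under Assumptions 1 and 3, let $T=(\mathcal H,\mathcal V_{X\to Y},\mathcal V_{Y\to X})$. The joint laws of $(T,\beta_{X\to Y})$ and of $(T,\beta_{Y\to X})$ are identified.*

In particular, $\mathrm{pr}(\mathcal H=2)$ is identified. Feedback within individuals can therefore be distinguished from a mixture of two one-directional populations.

### 3.3 Causal network identification

We now allow any number of traits.

**Theorem 3.** *Let Assumption 1 hold and suppose that all minors of $\Gamma$ of order at most $r$ are $\delta$-separated. Let $\sigma$ be the array of their signs in $\{-1,0,1\}$. Then the joint law of $(\sigma,\Gamma z)$ is identified for every $z$.*

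Consider any argument that deduces a causal conclusion from rank constraints on a constant reduced form. Under the conditions of Theorem 3, the fraction of a heterogeneous population to which that argument applies is identified.

The proof uses two operations. The first is *splitting*. If a row or column of $\Gamma$ separates two subpopulations by a gap, then the laws of $\Gamma z$ can be recovered within each subpopulation. The second is *pivoting*, which exchanges the roles of an IV and a trait. It turns minors into single entries, where splitting applies, and it can then be undone.

For networks, let $\mathcal V_j$ be the set of $k$ for which $\Pi_k$ is a nonzero multiple of $e_j$. Let $\tau_j=Ae_j/A_{jj}$ be the vector of total effects of an intervention on trait $j$.

**Assumption 4.**

(a) The entries of $B$, $\Pi$ and $\Gamma$, and the $2\times2$ minors of $\Gamma$, are $\delta$-separated.

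(b) The sets $\mathcal V_1,\dots,\mathcal V_d$ are nonempty, and each is larger than every remaining class of proportional nonzero columns of $\Pi$.

(c) Each individual either has an acyclic graph or satisfies $\max_j\sum_l|B_{jl}|\le1-\delta$.

If no two pleiotropic columns are proportional, (b) asks for only two valid IVs per trait. Causal orders may differ between individuals, and cyclic and acyclic individuals may be mixed.

**Theorem 4.** *Under Assumptions 1 and 4, let $T$ be the pattern of zeros of $(B,\Pi)$. For every $j$, the joint law of $(T,\tau_j)$ is identified. In particular, the population frequency of every directed graph on the $d$ traits is identified.*

### 3.4 Necessity of the conditions

**Proposition 2.** *In each of the following cases there are two populations with the same law of $(V,Z)$.*

*(a) For any integer $M\ge1$, both satisfy the conditions of Theorem 1 with the margin condition weakened to $E\kappa_1^{-M}<\infty$, and their average effects differ.*

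*(b) Both satisfy the conditions of Theorem 2, with the same two valid IVs for everyone, except that nonzero causal effects can be arbitrarily small. In one, $\mathcal H=\pm1$ with equal probabilities. In the other, $\mathcal H\in\{0,2\}$ with equal probabilities.*

*(c) For any law of $Z$ with finite support and $p\ge2$, both satisfy the remaining conditions of Theorem 2 for some $\delta$, and their values of $\mathrm{pr}(\mathcal H=2)$ differ.*

## 4 Proposed method

### 4.1 Causal inference method

Let $\mathcal M_\delta$ be one of three classes of laws of $(B,\Pi)$:

- Assumption 2 with $\kappa_1\ge\delta$, where we put $T=\mathcal V_{X\to Y}$;
- Assumption 3 with $\kappa_2\ge\delta$;
- Assumption 4.

The target $\theta$ is either $\mathrm{pr}(T\in\mathcal T)$ or $E\{\beta\,1(T\in\mathcal T)\}$. Here $\mathcal T$ is any set of types and $\beta$ is one of the scalar effects in the corresponding theorem.

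For $|a|=|b|$, let $c_{a,b}$ be the coefficient of $z^b$ in $E(\Gamma z)^a$. When moments exist, $E(V^a\mid Z=z)$ is a polynomial of degree at most $|a|$, and the $c_{a,b}$ are its leading coefficients.

**Algorithm 1.** Fix $c_0>0$ and put $N=\lfloor c_0\log n\rfloor$.

1. For each $|a|\le N$, regress $V^a$ on the monomials in $Z$ of degree at most $|a|$. Let $\hat c_{a,b}$ be the fitted leading coefficients.
2. Let $\mathcal P_n$ contain the laws in $\mathcal M_\delta$ with $|c_{a,b}-\hat c_{a,b}|\le n^{-1/4}$ for all $|a|=|b|\le N$. It is taken to be empty if a regression is singular.
3. Report $\widehat{\mathrm{CI}}_\theta=[\inf_{\mathcal P_n}\theta,\ \sup_{\mathcal P_n}\theta]$. Declare a type present if the lower limit for its frequency is positive. If $\mathcal P_n$ is empty, report empty intervals and no types.

Each endpoint is the value of a linear program over probability measures. No IVs are selected, and no individuals are clustered.

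### 4.2 Theoretical guarantees

**Theorem 5 (Stability).** *There are $C,\alpha>0$, depending only on $(d,p,\delta)$, such that for all $P,Q\in\mathcal M_\delta$ and $N\ge0$,*
$$|\theta(P)-\theta(Q)|\le C\Big\{\max_{|a|=|b|\le N}|c_{a,b}(P)-c_{a,b}(Q)|+e^{-N}\Big\}^{\alpha}.$$

**Assumption 5.** For some $\omega\ge0$, $C_0\geq1$ and all $r\ge1$, we have $(E|Z|^r)^{1/r}+(E|\varepsilon|^r)^{1/r}\le C_0r^\omega$. Moreover, the law of $Z$ dominates $C_0^{-r}$ times Lebesgue measure on $[-r^\omega/C_0,\,r^\omega/C_0]^p$.

With $\omega=1/2$, this covers nondegenerate Gaussian IVs and sub-Gaussian errors. With $\omega=0$, it covers bounded errors and bounded IVs whose density is bounded below near the origin.

**Theorem 6 (Discovery and inference).** *Let Assumptions 1 and 5 hold with the law of $(B,\Pi)$ in $\mathcal M_\delta$. For all sufficiently small $c_0$, depending only on $(d,p,\delta,\omega,C_0)$, there are $C,\alpha>0$ such that, uniformly over this model,*
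$$\mathrm{pr}\big(\theta\in\widehat{\mathrm{CI}}_\theta\text{ for all targets }\theta\big)\ge1-Cn^{-1/4},\qquad\mathrm{length}(\widehat{\mathrm{CI}}_\theta)\le Cn^{-\alpha}.$$
*With the same probability, Algorithm 1 declares no absent type present and finds every type with frequency above $Cn^{-\alpha}$.*

**Theorem 7 (Lower bound).** *Let $\mathcal M_\delta$ be the class given by Assumption 3, with $\delta\le1/4$ and $p\ge2$. Let $Z\sim N(0,I_p)$ and $\varepsilon\sim N(0,4I_2)$ be independent of each other and of $(B,\Pi)$. For $n\ge2$, every estimator satisfies*
$$\sup_{\mathcal M_\delta}E|\hat\theta-\mathrm{pr}(\mathcal H=2)|\ge n^{-7\sqrt\delta}/12.$$

The minimax risk for the prevalence of feedback thus lies between two powers of $n$, and it is slower than $n^{-1/2}$ when $\delta<1/196$.

Finally, consider IVs that are blocks of $m$ binary variants $G_{k1},\dots,G_{km}$, each with its own individual-specific effect $\Pi_{ks}\in\mathbb R^d$:
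$$V=BV+m^{-1}\sum_{k=1}^p\sum_{s=1}^m\Pi_{ks}G_{ks}+R.$$
Let $\Pi$ have the block averages $m^{-1}\sum_s\Pi_{ks}$ as its columns.

**Corollary 1.** *Suppose that $G$ is independent of the coefficients and $R$, and has full support on $\{0,1\}^{pm}$. Suppose also that $AR$ has all moments, that the entries of every $A\Pi_{ks}$ are bounded by $1/\delta$, and that the law of $(B,\Pi)$ is in $\mathcal M_\delta$. Then the identified set for $\theta$ has diameter at most $Cm^{-\alpha}$, where $C,\alpha>0$ depend only on $(d,p,\delta)$.*

## 5 Discussion

Selecting valid IVs is usually thought to require a common causal effect. Our results show that, in a linear model, the agreement among valid IVs is needed only within individuals. One observation per individual then determines how causal structure is distributed in the population.

Several limitations remain. Responses must be linear for each individual. Point identification needs richer IVs than a fixed set of discrete variants. Theorem 2 requires valid IVs in both directions, whereas Li, Duan and Li (2024) replace one direction by restrictions on the errors, so neither result contains the other. The intervals require a known $\delta$. We have not determined the exact exponent $\alpha$, and the one supplied by the proof may be very small. The linear programs have dimension growing with $dp$, and we have not evaluated them numerically. A practical algorithm and the exact minimax rate are natural next problems.

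## Supplementary material

### S1 Splitting and pivoting

Let $P$ and $Q$ now denote the laws of $\Gamma$ in two populations, and put $\mu=P-Q$. For a finite signed measure $\nu$ with bounded support, define
$$m_k(\nu)=\sup\Big\{\Big|\int(t^\top\Gamma z)^k\,d\nu\Big|:\ t\in\mathbb C^d,\ z\in\mathbb C^p,\ |t|_\infty\le1,\ |z|_\infty\le1\Big\}.$$

Fix $\eta\in[0,1]$. The positive constants $C,\alpha$ may change from line to line. They depend on $(d,p,\delta)$, but not on $k$, $\eta$ or the populations. Call $\nu$ *small* if its total variation and the radius of its support are at most $C$, and
$$m_k(\nu)\le C^{k+1}\eta^\alpha\qquad\text{for all }k\ge0.$$
The identification proofs take $\eta=0$, in which case $\mu$ is small by Lemma 1. We allow $\eta>0$ so that the same proofs give Theorem 5. Each proof changes the constants only a bounded number of times.

Transposition preserves smallness, so rows and columns are interchangeable. Cauchy's estimate in $t$ gives
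$$\Big|\int(\Gamma z)^a\,d\nu\Big|\le|z|_\infty^{|a|}\,m_{|a|}(\nu). \tag{S1}$$
When $\eta=0$, Weierstrass's theorem then shows that a small $\nu$ annihilates every continuous function of $\Gamma z$, for each real $z$.

We use the Bernstein–Walsh theorem (Ransford, 1995, Theorem 6.3.1). If $F\subset\mathbb C$ is compact with connected complement and $g$ is holomorphic near $F$, then there are polynomials $g_N$ of degree at most $N$ with $\sup_F|g-g_N|\le C\rho^N$ for some $\rho<1$.

**Lemma S1.** *Let $\nu$ be small, and let $g$ be a fixed function holomorphic on $\{\operatorname{Re}u\ne0\}$. Let $q$ be a polynomial on $\mathbb C^d$ with $|\operatorname{Re}q(\Gamma z)|\ge1/C$ on the support of $\nu$. If $t_0,t,z$ and the degree and coefficients of $q$ are bounded by $C$, then*
$$\Big|\int g\{q(\Gamma z)\}\,(t_0+t^\top\Gamma z)^k\,d\nu\Big|\le C^{k+1}\eta^\alpha.$$

*Proof.* The values $q(\Gamma z)$ lie in a fixed union $F$ of two closed discs, one in each open half-plane. The approximants $g_N$ are uniformly bounded on a disc, so their coefficients are at most $C^{N+1}$. The polynomial $w\mapsto g_N\{q(w)\}(t_0+t^\top w)^k$ has degree at most $C(N+k)$, and the moduli of its coefficients sum to at most $C^{N+k+1}$. By (S1), the integral is at most
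$$C^{N+k+1}\eta^\alpha+C^{k+1}\rho^N.$$
Take $C>1$ and $N=\lceil\alpha\log(1/\eta)/(2\log C)\rceil$. If $\eta=0$, let $N\to\infty$ instead. ∎

The next lemma is in the spirit of Kallin's (1965) separation lemma for polynomial hulls.

**Lemma S2 (Splitting).** *Let $\nu$ be small and carried by the union of two fixed, disjoint, bounded Borel sets $K_1,K_2$. Then both restrictions $\nu|_{K_1}$ and $\nu|_{K_2}$ are small in each of the following cases.*

*(i) Some row or column maps $K_1$ and $K_2$ to sets at positive distance.*

*(ii) For some polynomial $q$ and $z_0\in\mathbb C^p$, we have $\operatorname{Re}q(\Gamma z_0)\ge1$ on $K_1$ and $\operatorname{Re}q(\Gamma z_0)\le-1$ on $K_2$.*

*(iii) $\eta=0$, some subvector $\xi$ of a row or column is zero on $K_1$ and nonzero on $K_2$, and $|\nu|(0<|\xi|\le\epsilon)=O(\epsilon^m)$ for every $m$.*

*Proof.* It suffices to treat $K_1$.

(ii) The inequalities persist, with $1/2$ in place of $1$, for $z$ in a fixed polydisc about $z_0$. Apply Lemma S1 with $g(u)=1(\operatorname{Re}u>0)$. On this polydisc, for $|t|_\infty\le1$,
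$$\Big|\int_{K_1}(t^\top\Gamma z)^k\,d\nu\Big|\le C^{k+1}\eta^\alpha.$$
The integral is a polynomial in $z$ of degree at most $k$. Cauchy's estimates for its Taylor coefficients at $z_0$ extend the bound to $|z|_\infty\le1$, at the cost of a factor $C^{k+1}$.

(i) By the Stone–Weierstrass theorem, some real polynomial in that row or column is at least $1$ on $K_1$ and at most $-1$ on $K_2$. Apply (ii), transposing if necessary.

(iii) Write $\xi=(\Gamma z_0)_J$, with $z_0$ a coordinate vector. Let $h$ be smooth, equal to one near the origin and zero outside the unit ball. For all real $t,z$,
$$\int h\{(\Gamma z)_J/\epsilon\}\,(t^\top\Gamma z)^k\,d\nu=0.$$
Apply any partial derivative in $z$ at $z_0$. Each term in which $h$ is differentiated has the form
$$\epsilon^{-|b|}\int(\partial^bh)(\xi/\epsilon)\,w(\Gamma)\,d\nu,\qquad|b|\ge1, \tag{S2}$$
where $w$ is a polynomial. Its integrand vanishes unless $0<|\xi|\le\epsilon$, so it tends to zero with $\epsilon$. The remaining term tends to the same derivative of $\int_{K_1}(t^\top\Gamma z)^k\,d\nu$. This polynomial in $z$ therefore has all derivatives zero at $z_0$, and so it vanishes. ∎

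To define a pivot, move the chosen entry $a\ne0$ to the upper left corner and put
$$\Gamma=\begin{pmatrix}a&b^\top\\c&D\end{pmatrix},\qquad\Gamma^\sharp=\begin{pmatrix}1/a&-b^\top/a\\c/a&D-cb^\top/a\end{pmatrix}.$$
If $v=\Gamma z$, then $\Gamma^\sharp$ maps $(v_1,z_2,\dots,z_p)$ to $(z_1,v_2,\dots,v_d)$. Let $\nu^\sharp$ be the image of $a^{-1}\nu$ under $\Gamma\mapsto\Gamma^\sharp$. Direct substitution gives $\Gamma^{\sharp\sharp}=\Gamma$ and $\nu^{\sharp\sharp}=\nu$.

The next lemma is a quantitative form of the projective covariance of integration over affine planes, classical for lines (John, 1938). A related weighting by the inverse first-stage slope appears in Hoderlein et al. (2017).

**Lemma S3 (Pivoting).** *If $\nu$ is small and $|a|\ge1/C$ on its support, then $\nu^\sharp$ is small.*

*Proof.* Write $t=(t_1,t')$. Take $(x,z')$ in a fixed polydisc about the origin, so small that $|b^\top z'-x|\le|a|/2$ on the support. Put $s_*=(x-b^\top z')/a$, so that $|s_*|\le1/2$ and $\Gamma^\sharp(x,z')=(s_*,\,cs_*+Dz')$. The residue theorem gives
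$$\frac{\{t^\top\Gamma^\sharp(x,z')\}^k}{a}=\frac1{2\pi\mathrm i}\oint_{|s|=1}\frac{\{t_1s+t'^\top(cs+Dz')\}^k}{as+b^\top z'-x}\,ds.$$
For fixed $s$, put $w=\Gamma(s,z')=(w_1,w')$ and $q(w)=(w_1-x)/s$. The integrand equals $s^{-1}q(w)^{-1}(t_1s+t'^\top w')^k$, and $|\operatorname{Re}q(w)|\ge|a|/2$. Lemma S1 with $g(u)=1/u$ bounds its $\nu$-integral by $C^{k+1}\eta^\alpha$, uniformly in $s$. Integrate over $s$, and use homogeneity in $(x,z')$ to pass to the unit polydisc. ∎

Call a set $K$ of matrices a *cell* if $\mu|_K$ is small. The two lemmas combine as follows. Starting from a cell, pivot on entries bounded away from zero, split by Lemma S2, and undo the pivots. The two resulting parts of the cell are again cells.

### S2 Proofs of Theorems 1 and 2 and Proposition 1

**Theorems 1 and 2.** Write $\kappa$ for the relevant margin. The *valid sets* are $\mathcal V_{X\to Y}$ in Theorem 1, and both $\mathcal V_{X\to Y}$ and $\mathcal V_{Y\to X}$ in Theorem 2. The *relevant set* is $\mathcal S_X$ or $\mathcal S$, respectively. Since $\kappa>0$, the valid sets are the largest one or two classes of proportional relevant columns. They are therefore functions of $\Gamma$, as is $\kappa$.

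*Step 1: signs.* By Lemma S2(i), we may partition the matrices into cells on which the signs of the entries of $\gamma_X$ are constant. For Theorem 2, do the same for $\gamma_Y$. The relevant set is then constant on each cell.

*Step 2: valid sets.* List the nonempty subsets of $\{1,\dots,p\}$ in order of nonincreasing size. We refine the cells so that, for each $S$ in turn, the statement "$S$ is a valid set" is true throughout a cell or false throughout it.

Suppose this has been done for the sets preceding $S$, and fix a cell. The statement is false on the cell if all valid sets have already been found, if $S$ meets one already found, or if $S$ contains an irrelevant IV.

Otherwise some valid set remains to be found, and every such set has size at most $|S|$. Hence $S$ lies inside a valid set only if it equals that set. For each matrix in the cell, either $S$ is a valid set and $s(S)=0$, or $s(S)\ge\kappa>0$. If $|S|=1$, only the first alternative is possible.

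If $|S|\ge2$, choose $k\in S$ and a row $j$ with $|\Gamma_{jk}|\ge\delta$ on the cell, and pivot on this entry. The other row then contains the subvector
$$\xi=\big(\pm\det(\Gamma_k,\Gamma_l)/\Gamma_{jk}\big)_{l\in S\setminus\{k\}}.$$
The identity
$$\Gamma_{jk}\det(\Gamma_l,\Gamma_{l'})=\Gamma_{jl}\det(\Gamma_k,\Gamma_{l'})-\Gamma_{jl'}\det(\Gamma_k,\Gamma_l)$$
gives $s(S)\le C|\xi|$. Thus $\xi=0$ if $S$ is a valid set, and $|\xi|\ge\kappa/C$ otherwise.

If $\kappa\ge\delta$, split by Lemma S2(i). In general, Markov's inequality gives $\mathrm{pr}(\kappa\le\epsilon)=O(\epsilon^m)$ in both populations for every $m$, so Lemma S2(iii) applies when $\eta=0$. This completes the induction.

*Step 3: orientation, for Theorem 2.* On a cell, the unordered pair of valid sets is now constant. Choose $k$ from one set and $l$ from the other, and put $u=\Gamma_{1k}\Gamma_{2l}$ and $v=\Gamma_{1l}\Gamma_{2k}$.

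If $k\in\mathcal V_{X\to Y}$, then $|u|\ge\delta^2$ and $v/u=\beta_{X\to Y}\beta_{Y\to X}$. Otherwise the same holds with $u$ and $v$ exchanged. Hence $|u\pm v|\ge\delta^3$, and $k\in\mathcal V_{X\to Y}$ exactly when $(u-v)(u+v)>0$.

One pivot and Lemma S2(i) split the cell by the sign of $u-v=\det(\Gamma_k,\Gamma_l)$. For $w=\Gamma(e_k+\mathrm ie_l)$, we have $u+v=\operatorname{Im}(w_1w_2)$. Lemma S2(ii) with $q(w)=-\mathrm i\delta^{-3}w_1w_2$ therefore splits the cell by the sign of $u+v$. Each valid set is now constant on each cell.

*Step 4: effects.* For $k\in\mathcal V_{X\to Y}$, we have $\beta_{X\to Y}=\Gamma_{2k}/\Gamma_{1k}$, a function of one column. The reverse effect is treated symmetrically. In Theorem 2, the signs fixed in Step 1 then determine $\mathcal H$. When $\eta=0$, the restrictions of $P$ and $Q$ to a cell give the same law to each column. Summing over cells proves both theorems. ∎

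**Proposition 1.** Take $\eta=0$. Split by the signs of $\gamma_X$, and delete the columns outside $\mathcal S_X$, which preserves smallness. For each pair $k\ne l$ in turn, pivoting on $\gamma_{X,k}$ produces the entry
$$\xi=\pi_{Y,l}-\pi_{Y,k}\gamma_{X,l}/\gamma_{X,k}.$$
Almost surely, $\xi=0$ if and only if both IVs are valid. Thus all cells constructed in this way are determined by $\mathcal V_{X\to Y}$ and the signs of $\gamma_X$.

The proof of Lemma S2(iii) requires only that the terms (S2) tend to zero. In each population, condition on $(\mathcal V_{X\to Y},\beta_{X\to Y},\gamma_X)$. If both IVs are valid, the term is zero. Otherwise $\xi$ is affine in one of the direct effects, with slope bounded away from zero, and $w$ is a polynomial in the direct effects with bounded coefficients. Integrate by parts $|b|$ times in that direct effect. Since the density has bounded support and bounded derivatives, the term is $O(\epsilon)$.

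We can therefore split by the validity of every pair. As $|\mathcal V_{X\to Y}|\ge2$, the valid set is the union of the valid pairs. Step 4 completes the proof. ∎

### S3 Proofs of Theorems 3 and 4

**Theorem 3.** We construct cells on which $\sigma$ is constant, by induction on the order of the minors. Lemma S2(i) handles order one.

Suppose all signs of order less than $\ell\le r$ are constant on a cell, and fix an $\ell\times\ell$ submatrix. If all its minors of order $\ell-1$ vanish, it is singular throughout the cell. Otherwise, Laplace expansion gives nested nonsingular submatrices of orders $1,\dots,\ell-1$ inside it.

Pivot successively along this chain. By the Schur complement formula, each pivot is, up to sign, a ratio of consecutive determinants in the chain, so it is bounded away from zero. The entry in the remaining row and column is, up to a fixed sign, the minor of order $\ell$ divided by the chosen minor of order $\ell-1$. It is either zero or bounded away from zero. Split by its sign and undo the pivots.

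Repeating this for all submatrices gives the required cells. With $\eta=0$, the laws of $\Gamma z$ agree on each of them. ∎

**Theorem 4.** Apply the preceding construction with $r=2$. On each cell, the classes of proportional nonzero columns of $\Gamma$ are constant. These are also the classes for $\Pi$, because $A$ is invertible. By Assumption 4(b), the $d$ largest are $\mathcal V_1,\dots,\mathcal V_d$ in some order. Choose one column from each. The resulting square matrix is $A$, up to a permutation and rescaling of its columns.

All principal minors of $A$ are bounded away from zero. In the acyclic case they equal one. In the other case, each principal submatrix of $B$ has spectral radius at most $1-\delta$. The principal minors of $I-B$ then have modulus in $[\delta^d,2^d]$, and Jacobi's identity for complementary minors gives the claim.

Next we determine the permutation. The correct one produces a diagonal without zeros. If it is the only permutation that does so, it is determined by the zero pattern, which is constant on the cell. This is always the case for an acyclic graph, as observed by Shimizu et al. (2006).

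On any other cell, every individual satisfies the row-sum bound. For $v=Ae_j$ and $l\ne j$, we have $v_l=\sum_{l'}B_{ll'}v_{l'}$, so $|v_l|\le(1-\delta)|v|_\infty$. A column indexed by $\mathcal V_j$ therefore lies in
$$\{v:|v_j|\ge\delta,\ |v_l|\le(1-\delta)|v_j|\text{ for all }l\ne j\}.$$
These $d$ sets are at positive distances from one another. Lemma S2(i) thus makes every $\mathcal V_j$ constant on each cell.

Choose $k_j\in\mathcal V_j$, and put $S=(k_1,\dots,k_d)$ and $\Lambda=\operatorname{diag}(\Pi_{jk_j})$. The columns indexed by $S$ form $\Gamma_S=A\Lambda$. Its leading principal minors are bounded away from zero, so we may pivot successively on $(1,k_1),\dots,(d,k_d)$. The resulting matrix has the two blocks
$$\Gamma_S^{-1}=\Lambda^{-1}(I-B),\qquad-\Gamma_S^{-1}\Gamma_{S^c}=-\Lambda^{-1}\Pi_{S^c}.$$
Its entries are zero or at least $\delta^2$ in absolute value. Split by their signs and undo the pivots. Now $T$ is constant on each cell. Finally, $\tau_j=\Gamma_{k_j}/\Gamma_{jk_j}$ is a function of one column, so Step 4 applies. ∎

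### S4 Proof of Proposition 2

Write a $2\times2$ matrix as $\left(\begin{smallmatrix}a&b\\c&D\end{smallmatrix}\right)$. John's (1938) operator $\Box=\partial_a\partial_D-\partial_b\partial_c$ annihilates every smooth function of $t^\top\Gamma z$.

Suppose $u$ has compact support and its distributional derivative $\Box u$ is a signed measure. Then $m_k(\Box u)=0$ for all $k$. Its positive and negative parts have equal mass and, after normalization, give the same law to every $\Gamma z$. With a common independent $\varepsilon$, they define observationally equivalent populations.

**(a)** Let $f\ge0$ be a nonzero smooth function supported in $[1,2]$. Let $\chi$ be smooth, equal to one near zero and zero on $[1/4,\infty)$. Put
$$u=1(D>0)\,\chi(D)\sum_{j=0}^M\frac{D^j}{j!}f^{(M-j)}(a)f^{(j)}(b)f^{(j)}(c).$$
The sum telescopes under $\Box$. Hence $\nu=\Box u$ equals $\delta_0(D)f^{(M+1)}(a)f(b)f(c)$ plus a density of size $O(D^M)$ on $0<D\le1/4$. Here $\delta_0$ is the point mass at zero.

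By Lemma S3, $m_k(\nu^\sharp)=0$ for all $k$. This measure is carried by matrices with columns $\Gamma_1=(1/a,\,c/a)^\top$ and $\Gamma_2=(-b/a,\,D-bc/a)^\top$. Append $\Gamma_3=\Gamma_1-\Gamma_2$ and $\Gamma_4=\Gamma_5=(1,0)^\top$. All $m_k$ remain zero, and Assumption 2's bounds on the entries hold with $\delta=1/6$. The five Wald ratios are
$$c,\qquad c-aD/b,\qquad c-aD/(1+b),\qquad0,\qquad0,$$
and the first three are at least $1/2$.

Set $\beta_{Y\to X}=0$ and $\beta_{X\to Y}=c\,1(D=0)$. When $D=0$, the valid set is $\{1,2,3\}$ and $\kappa_1\ge1/C$. When $D>0$, the valid set is $\{4,5\}$ and $\kappa_1\ge D/C$. Thus $E\kappa_1^{-M}<\infty$ under both normalized parts of $\nu^\sharp$. Their average effects differ, because
$$\int\beta_{X\to Y}\,d\nu^\sharp=(M+1)!\int\frac{f(a)}{a^{M+2}}\,da\int f(b)\,db\int cf(c)\,dc>0.$$

**(b)** Put $r=\{1-(a-2)^2-(D-2)^2\}/2$, $w=r-b-c$ and $u=1(b>0,c>0)\,w_+^2/2$. Differentiation gives $\Box u=\nu_0-\nu_1$, where
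$$\begin{aligned}\nu_0&=\delta_0(b)\,1(c>0)\,w_++\delta_0(c)\,1(b>0)\,w_+,\\ \nu_1&=\delta_0(b)\,\delta_0(c)\,r_+^2/2+1(b>0,c>0,w>0)\{1-(a-2)(D-2)\}.\end{aligned}$$
Both measures are nonnegative. Each of the four terms has mass $\iint r_+^2/2\,da\,dD$; for the last term this uses symmetry about $a=2$.

On their supports, $a,D\in[1,3]$ and $b,c\in[0,1/2]$. Set $\beta_{X\to Y}=c/a$ and $\beta_{Y\to X}=b/D$. Then $\Pi$ is diagonal, $\kappa_2\ge3/4$ and $\beta_{X\to Y}\beta_{Y\to X}\le1/4$. The normalized measures $\nu_0$ and $\nu_1$ have the stated laws of $\mathcal H$.

**(c)** Consider the family
$$\Gamma=\begin{pmatrix}1&1/2\\\beta&1\end{pmatrix},\qquad\beta_{X\to Y}=\beta,\quad\beta_{Y\to X}=1/2,\quad\Pi=(1-\beta/2)I, \tag{S3}$$
with zero columns appended if $p>2$. For $\beta\in\{0\}\cup[\delta,1]$ and $\delta\le1/2$, it satisfies Assumption 3 with $\kappa_2\ge\delta$. Also $\mathcal H=2$ exactly when $\beta\ne0$.

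Let $z_1,\dots,z_L$ be the possible values of the first IV. Draw $J$ uniformly from the even-sized subsets of $\{1,\dots,L\}$ in one population, and from the odd-sized subsets in the other. Put $\beta=|J|/L$, $\varepsilon_X=0$ and $\varepsilon_Y=-\sum_{l\in J}z_l/L$. Adding or removing $l$ changes the parity of $|J|$ and preserves $\beta z_l+\varepsilon_Y$. The observed laws therefore agree, while $\mathrm{pr}(\beta=0)$ is $2^{1-L}$ in one population and zero in the other. ∎

### S5 Proofs for Section 4

**Theorem 5.** Let $\Delta_N$ be the maximum in the statement. For $k\le N$, expanding the power gives $m_k(\mu)\le d^k(k+1)^p\Delta_N$. For $k>N$,
$$m_k(\mu)\le2(dp/\delta)^k\le2(e\,dp/\delta)^ke^{-N}.$$
Hence $\mu$ is small with $\eta=\min(1,\Delta_N+e^{-N})$.

In $\mathcal M_\delta$, the proofs of Theorems 1, 2 and 4 use only Lemma S2(i)–(ii) and Lemma S3. They are applied to finitely many sets determined by $(d,p,\delta)$. They produce cells $K$ on which $T$ is constant and each effect is a ratio $\Gamma_{lk}/\Gamma_{jk}$ with $|\Gamma_{jk}|\ge\delta$.

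Smallness gives $|\mu(K)|\le C\eta^\alpha$. Lemma S1 with $g(u)=1/u$, $q(w)=w_j$, $z=e_k$ and exponent one gives $|\int_K\Gamma_{lk}/\Gamma_{jk}\,d\mu|\le C\eta^\alpha$. Sum over the cells. ∎

**Theorem 6.** Constants may now also depend on $\omega$ and $C_0$. We may assume $N\ge1$. Divide $V$ and $Z$ by $N^\omega$, which changes neither $c_{a,b}$ nor $\hat c_{a,b}$. After rescaling, all moments of $(V,Z)$ of order at most $4N$ are bounded by $C^N$. The law of $Z$ dominates $C_0^{-N}$ times Lebesgue measure on a fixed cube.

Let $\varphi(Z)$ be the vector of monomials of degree at most $N$, and put $\Sigma=E\varphi\varphi^\top$. Products of orthonormal Legendre polynomials on the cube, of total degree at most $N$, have coefficients bounded by $C^N$. Hence the least eigenvalue of $\Sigma$ is at least $\lambda=C^{-N}$.

Let $\hat\Sigma$ be the sample version of $\Sigma$, and put $\rho_a=V^a-E(V^a\mid Z)$. There are at most $C^N$ monomials, and $E(\varphi\rho_a)=0$. Therefore
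$$E\|\hat\Sigma-\Sigma\|^2+\sum_{|a|\le N}E\Big|n^{-1}\sum_i\varphi(Z_i)\rho_{a,i}\Big|^2\le C^N/n.$$
By Chebyshev's inequality, with probability at least $1-C^Nn^{-1/2}$, the least eigenvalue of $\hat\Sigma$ is at least $\lambda/2$ and all these averages have norm at most $\lambda n^{-1/4}/2$. Each regression uses a principal submatrix of $\hat\Sigma$. On this event, every coefficient error is thus at most $n^{-1/4}$, and the true law belongs to $\mathcal P_n$.

Choose $c_0$ so small that $C^N\le n^{1/4}$. This proves simultaneous coverage. Any two members of $\mathcal P_n$ have $\Delta_N\le2n^{-1/4}$, and $e^{-N}\le en^{-c_0}$. Theorem 5 gives the length bound. The statement about discovery follows from coverage and length. ∎

**Theorem 7.** We use moment matching with Chebyshev polynomials, as in Wu and Yang (2019). Work in the family (S3) and put $k=\lceil2\log_2n\rceil$.

Let $x_0,\dots,x_k$ be the extremal points of the Chebyshev polynomial $T_k$, rescaled to $[\delta,1]$, and let $\ell_j$ be their Lagrange polynomials. The measure $\delta_0-\sum_j\ell_j(0)\delta_{x_j}$ annihilates polynomials of degree at most $k$. The numbers $\ell_j(0)$ alternate in sign, so
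$$1\le L:=\sum_j|\ell_j(0)|=T_k\Big(\frac{1+\delta}{1-\delta}\Big)\le\Big(\frac{1+\sqrt\delta}{1-\sqrt\delta}\Big)^k\le3n^{7\sqrt\delta}.$$
The last inequality uses $\log\{(1+x)/(1-x)\}\le2x\log3$ for $0\le x\le1/2$.

The normalized positive and negative parts of this measure are two laws of $\beta$. They have the same first $k$ moments, and their masses at zero differ by $2/(1+L)\ge1/L$.

Only the observation $Y-Z_2=\beta Z_1+\varepsilon_Y$ depends on $\beta$. Expand its two conditional densities in Hermite polynomials relative to $N(0,4)$. All moments of $\beta$ lie in $[0,1]$, so the Cauchy–Schwarz inequality bounds the total variation distance for one individual by
$$\frac12\Big\{\sum_{j>k}\frac{E(Z_1/2)^{2j}}{j!}\Big\}^{1/2}\le\frac12\Big(\sum_{j>k}2^{-j}\Big)^{1/2}\le\frac1{2n}.$$
For $n$ individuals, the distance is at most $1/2$. Le Cam's two-point inequality gives a maximal risk of at least $1/(4L)\ge n^{-7\sqrt\delta}/12$. ∎

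**Corollary 1.** Index the $pm$ variants by $v$, and write $\Gamma_{(v)}=A\Pi_v$. The mixed difference of $E\{(t^\top V)^k\mid G\}$ in $k$ distinct coordinates $v_1,\dots,v_k$ equals
$$k!\,m^{-k}\,E\prod_{j=1}^kt^\top\Gamma_{(v_j)}.$$
These products therefore have identified expectations.

Expand $(t^\top\Gamma z)^k$ as $m^{-k}$ times a sum over ordered $k$-tuples of variants. For two observationally equivalent populations, the tuples with distinct entries cancel. At most $\binom k2(pm)^{k-1}$ tuples have a repeated entry, and each product is bounded by $(d/\delta)^k$. Hence $m_k(\mu)\le C^{k+1}/m$, so $\mu$ is small with $\eta=1/m$. The proof of Theorem 5 now applies. ∎
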